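# Weak Chaos in a Coulomb Crystal without Random Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle of large momentum $p$ moves in a perfect $d$-dimensional lattice of scatterers with singularity $|x|^{-\sigma}$. Altshuler and Levitov predicted a transition in momentum space at $\sigma=1$, assuming weak coupling and random plane-wave energies. We treat the Schrödinger operator itself, rigorously, and average only over the momentum. For $\sigma=1$, every $d\ge2$ and every nonzero coupling, the exact Bloch states are extended but not ergodic: their entropy lies between $c\ln p$ and $(d-1-c)\ln p$. In the plane we prove both sides of the transition: at every nonzero coupling the entropy stays bounded if and only if $\sigma<1$. We also compute the weak-coupling information dimension of the local density of states in a power-law range of resolutions. It is governed by infinite ladders of resonant waves, not by pairs.

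## I. Introduction

Localization theory and quantum chaos share a basic question: how many states of an integrable system does a perturbation mix? In a crystal the unperturbed states are plane waves. A Bloch state made of a few of them describes regular motion. One made of all waves of about the right energy is ergodic.

Altshuler and Levitov [1] asked this question for scatterers $|x|^{-\sigma}$ at a fixed value of the coupling, which for Coulomb centers is $Ze^2/\hbar v$. They replaced the kinetic energies on the reciprocal lattice by independent random numbers and kept only pair resonances. They found localization for $\sigma<1$, delocalization for $\sigma>1$, and extended non-ergodic states, or *weak chaos*, at $\sigma=1$. Their fractal exponents are proportional to the coupling, with an undetermined coefficient.

Most later work concerns random models. Levitov [2] showed that for scalar couplings, which is the Coulomb case, the renormalization flow has no fixed point. Exponents were calculated for critical random band matrices [3], and there are rigorous results on localization with power-law hopping [4]. Non-random hopping can leave states localized even when the number of resonances diverges [5], so counting resonances does not settle the question. Singular kicked rotors have been studied numerically and by field theory [6].

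Rigorous work on crystals and tori covers two other regimes. For a fixed potential the coupling vanishes at high energy, and most Bloch states are close to plane waves [7]. For point-like scatterers, explicit formulas give results on momentum localization and multifractality [8]. We know of no proof of either side of the transition of [1] in the crystal at finite coupling.

In this article we give such proofs. The idea is to write the entropy of a state as a sum over energy scales and to estimate each term separately, so that no independence between scales is needed. The results are stated in Sec. II, and the tools are prepared in Secs. III and IV. In Sec. V we map the problem, over a power-law range of scales, to motion along straight lines. Close collisions then give delocalization (Sec. VI), and returns along crystal axes exclude ergodicity (Sec. VII). Resonances with crystal planes give the exponent (Sec. VIII). Section IX proves localization in the plane by a different method, and Sec. X says what remains open.

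Several ingredients are borrowed. The straight-line problem is the eikonal approximation, and its resonances are those of channeling [9]. It is solvable in the same way as the linear kicked rotor [10]. Summing entropy over scales comes from fractal geometry [11], and the link between spreading and spectral dimension goes back to Guarneri [12]. Dominance of a few small denominators is familiar from Cauchy laws for ergodic sums [13]. Section VII adapts the use of rigidity times and analytic characteristic functions in [14]. Section IX separates the spectra of two boxes, as in multiscale analysis [15], by varying a parameter, as in [16].

## II. Model

Let $L\subset\mathbb R^d$, $d\ge2$, be any lattice, with cell volume $v$ and reciprocal lattice $L'$. Put $n=d-1$ and $\alpha=d-\sigma$. We study

$$H=-\frac{\nabla^2}{2p}+\eta V,\qquad V(x)=\sum_{a\in L}U(x-a),\qquad U(x)=\frac{e^{-\kappa|x|}}{|x|^\sigma},\tag{1}$$

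defined as a form sum, with $\kappa>0$, $0<\sigma<2$ and $\eta\ne0$. For $\sigma>1$ we assume repulsion, $\eta>0$. We let $p\to\infty$ at fixed $\eta$. This describes a heavy particle of fixed velocity, the regime of [1].

Norms of functions refer to the unit cell with normalized measure. At quasimomentum $k$, let $\phi_j$ be an orthonormal basis of Bloch states with energies $E_j$. For $q\in k+L'$ put $w_{jq}=|\langle e^{iqx},\phi_j\rangle|^2$. The symbols $\mathbb E$ and $\mathbb P$ refer to $q$ uniform in the shell $p\le|q|\le2p$, and $\omega=q/p$ is the velocity. Our main quantity is

$$\mathcal S(p)=-\mathbb E\sum_j w_{jq}\ln w_{jq}.$$

Thus $e^{\mathcal S}$ is the typical number of plane waves in a Bloch state. An energy shell of unit width holds about $p^{d-1}$ waves, so the ergodic value of $\mathcal S$ is $(d-1)\ln p$.

The local density of states is $\mu_q=\sum_jw_{jq}\delta_{E_j}$. For any measure $\mu$ define its entropy at resolution $\epsilon$ by

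$$S_\epsilon(\mu)=-\int f\ln(\epsilon f)\,dE,\qquad f(E)=\epsilon^{-1}\mu\big([E,E+\epsilon)\big).$$

This is the Shannon entropy on a grid of step $\epsilon$, averaged over shifts of the grid. Put $\bar\sigma=\max(\sigma,1)$ and fix

$$0<\beta<\beta_*=\frac{d-\bar\sigma}{d+\bar\sigma}.$$

The information dimensions $D_-$ and $D_+$ are the lower and upper limits of $\mathbb E S_{p^{-\beta}}(\mu_q)/(\beta\ln p)$. We will show that they control the exact states:

$$\beta D_-\le\liminf\frac{\mathcal S}{\ln p}\le\limsup\frac{\mathcal S}{\ln p}\le d-1-\beta(1-D_+).\tag{2}$$

**Theorem.**

**(A)** *If $\sigma=1$, then $0<D_-\le D_+<1$ for every $\eta\neq0$. Hence $c\ln p\le\mathcal S(p)\le(d-1-c)\ln p$ for some $c>0$ and all large $p$.*

**(B)** *If $\sigma>1$, then $D_-$ and $\liminf\mathcal S/\ln p$ exceed a positive constant independent of $\eta$.*

**(C)** *If $\sigma<1$, then $D_\pm=0$. If also $d=2$, then for every $\eta$ we have $\sup_{p\ge1}\mathcal S(p)<\infty$, and uniformly in $p,R\ge1$,*

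$$\mathbb E\sum_{|g|>R}\sum_jw_{jq}\,w_{j,q+g}\le CR^{-c}.\tag{3}$$

**(D)** *If $\sigma=1$ and $\bar\eta=\mathbb E\,|\eta|/|\omega|$, then $D_\pm=\gamma_d\bar\eta+o(\eta)$ as $\eta\to0$, uniformly in $\beta$, where*

$$\gamma_d=\frac{2}{\pi(d-1)\zeta(d)}\int_0^\infty\Sigma(\xi)\,\frac{d\xi}{\xi^2}.\tag{4}$$

*Here $\Sigma(\xi)$ is the Shannon entropy of the distribution*

$$\pi_\xi(m)=\Big|\int_0^{2\pi}\exp\Big(i\xi\sum_{l\ge1}\frac{\sin l\theta}{l^d}-im\theta\Big)\frac{d\theta}{2\pi}\Big|^2,\qquad m\in\mathbb Z .$$

We need two facts about (1). First, take a smooth nonincreasing cutoff equal to $1$ on $[0,\frac12]$ and to $0$ beyond $1$. For $r\ge1$, let $W^r\ge0$ be the periodization of $U$ times this cutoff evaluated at $r|x|$, and put $V^r=V-W^r$. Direct integration gives

$$\|W^r\|_1\le Cr^{-\alpha},\qquad\|\nabla^mV^r\|_1\le C_mr^{m-\alpha}\quad(m\ge d).\tag{5}$$

Hence the Fourier coefficients obey $|V_g|\le C|g|^{-\alpha}$ and $|V^r_g|\le C_m|g|^{-\alpha}(1+|g|/r)^{-m}$. For $\sigma=1$ one has exactly

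$$V_g=A(\kappa^2+g^2)^{-n/2},\qquad vA=2^n\pi^{n/2}\Gamma(n/2).$$

Second,

$$H\ge-Cp,\qquad\sum_je^{-E_j/p}|\phi_j(x)|^2\le Cp^d.\tag{6}$$

Indeed, after the dilation $x\to px$, the operator $e^{-H/p}$ is a heat operator at time one. Its kernel is at most $Ce^{-c|x-y|^2}$ if the negative part of the potential is bounded in $L^s$ on unit balls for some $s>d/2$, with constants depending only on that bound [17]. This holds uniformly in $p$ when $\sigma\le1$ or $\eta>0$. Summing the kernel over the lattice gives (6).

## III. Entropy, scale by scale

Let $\|u\|\le1$, and let $u(t)$ be the evolution of $u$ under a self-adjoint operator. Let $f$ be the density defined above for its spectral measure, and put $f_+(E)=f(E+\epsilon)$. The entropy gained at scale $\epsilon$ is

$$\Delta_\epsilon=S_\epsilon-S_{2\epsilon}=\tfrac12\int\Phi(f,f_+)\,dE,\qquad\Phi(a,b)=a\ln\tfrac{a+b}a+b\ln\tfrac{a+b}b .$$

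It lies in $[0,\ln2]$ and is homogeneous of degree one in the measure. It is additive over pieces more than $2\epsilon$ apart, and it vanishes on a single atom.

We use the probability density

$$k_\epsilon(t)=\frac{2\sin^2(\epsilon t/2)}{\pi\epsilon t^2}\le C\min\Big(\epsilon,\frac1{\epsilon t^2}\Big).$$

Let primes refer to a second vector and a second evolution in the same space, and put $\delta=\|\sqrt f-\sqrt{f'}\|_2$. Then, for $0<\theta<1$,

$$\delta^2\le\int k_\epsilon\|u(t)-u'(t)\|^2dt,\qquad|\Delta_\epsilon-\Delta'_\epsilon|\le C\delta,\qquad\Delta_\epsilon\le C_\theta\delta^{2-2\theta}\ \text{ if }\Delta_\epsilon'=0.\tag{7}$$

For any orthogonal projector $Q$, the time average $m_\epsilon=\int k_\epsilon\|Qu(t)\|^2dt$ obeys

$$|m_\epsilon-m_{2\epsilon}|\le\sqrt{2\Delta_\epsilon}.\tag{8}$$

Finally, if $\|u\|=1$, then for every $t\neq0$,

$$\ln2-\Delta_\epsilon\ge\frac{2\sin^4(\epsilon t/2)}{(\epsilon t)^2}\,|\langle u,u(t)\rangle|^2.\tag{9}$$

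*Proof:* Let $u_E$ be the spectral projection of $u$ on $[E,E+\epsilon)$, so that $f=\|u_E\|^2/\epsilon$. Plancherel's theorem gives

$$\epsilon^{-1}\int\|u_E-u_E'\|^2dE=\int k_\epsilon\|u(t)-u'(t)\|^2dt,$$

which implies the first bound in (7). The gradient of $\Phi(x^2,y^2)$ is at most $C(x+y)$, so the second follows by Cauchy–Schwarz. For the third, use $\Phi(x^2,y^2)\le C_\theta\min(x,y)^{2-2\theta}\max(x,y)^{2\theta}$. If $\Delta'_\epsilon=0$, then $\min(x,y)\le|x-x'|+|y-y'|$ almost everywhere, and Hölder's inequality applies.

In the same way $m_\epsilon=\epsilon^{-1}\int\|Qu_E\|^2dE$. Expanding $\|Q(u_E+u_{E+\epsilon})\|^2$ gives $|m_\epsilon-m_{2\epsilon}|\le\int\sqrt{ff_+}$. Now (8) follows from Cauchy–Schwarz and $\Phi(a,b)\ge2ab/(a+b)$.

The quantity $\ln2-\Delta_\epsilon$ is the mean of the relative entropies of $f$ and $f_+$ with respect to $(f+f_+)/2$. By Pinsker's inequality it is at least $\|f-f_+\|_1^2/8$. Bounding this norm from below by the Fourier transform at $t$ gives (9). *QED*

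## IV. Counting resonances

For $g\neq0$ we have $\mathbb P(|\omega\cdot g|\le s)\le Cs/|g|$, and the same holds with $\omega/|\omega|$ in place of $\omega$. Thus

$$\mathbb E\,\#\{g\in L':0<|g|\le r,\ |\omega\cdot g|\le s\}\le Csr^n.\tag{10}$$

Put $\Xi_j(r)^2=\sum_{g\ne0}|V^r_g|^2|g|^{2j}/(\omega\cdot g)^2$. Since $\mathbb E\min(1,c^2/(\omega\cdot g)^2)\le Cc/|g|$, summation over $g$ gives

$$\mathbb P\big(\Xi_j(r)>Yr^{j+\sigma-1}\big)\le C_j/Y\qquad(j\ge1).\tag{11}$$

Non-parallel resonances obey a product bound, of a kind standard in Diophantine approximation [18]:

$$\mathbb E\,\#\{(g,g')\text{ non-parallel}:|g|\le r,\ |g'|\le r',\ |\omega\cdot g|\le s,\ |\omega\cdot g'|\le s'\}\le C\,sr^n\,s'r'^n.\tag{12}$$

*Proof:* Use a basis of $L'$, and split the shell according to which coordinate of $\omega$ is largest. On each part, $\omega\cdot g$ equals $\theta\cdot m+l$ times a factor bounded away from zero. Here $g=(m,l)\in\mathbb Z^n\times\mathbb Z$, and $\theta\in[-1,1]^n$ has bounded density. So we may take $\theta$ uniform, at the cost of constants.

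At most $Cs$ admissible vectors $g$ have $m=0$, and (10) handles the pairs containing them. The same holds for $m'=0$. For fixed nonzero $m,m'$ it suffices to bound the mean number of admissible $(l,l')$ by $8ss'$.

If $m,m'$ are independent, then $(\theta\cdot m,\theta\cdot m')$ is uniform modulo $\mathbb Z^2$, and the mean is $4ss'$. Otherwise $m=jm_0$ and $m'=j'm_0$ with $j,j'$ coprime, and $\theta\cdot m_0$ is uniform modulo one. The classes of $(l,l')$ modulo $(j,j')$ are labeled by the integer $jl'-j'l$. This integer is nonzero, and its modulus is at most $|j|s'+|j'|s$. Each class contributes at most $2\min(s/|j|,s'/|j'|)$, so the total is at most $8ss'$. *QED*

## V. Mapping to a straight-line problem

Write $\hat g=-i\nabla$ on periodic functions. After the factor $e^{iqx}$ and the energy $q^2/2p$ are removed, $H$ becomes $\omega\cdot\hat g+\eta V+\hat g^2/2p$. Without the last term, the constant function evolves into

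$$\psi_t=e^{-i\eta\Theta_t},\qquad\Theta_t(x)=\int_0^tV(x-s\omega)\,ds.$$

Let $\nu_\omega$ be the spectral measure of this evolution. Since $|1-\langle1,\psi_t\rangle|\le C|t|$, we have $\nu_\omega(|E|>y)\le C/y$.

Define $\Theta_t^r$ and $\psi^r_t$ with $V^r$ in place of $V$. They differ from $\Theta_t$ and $\psi_t$ only on trajectories passing within $1/r$ of $L$. Together with Parseval's identity this gives

$$\|\psi_t-\psi_t^r\|^2\le C(1+|t|)r^{-n},\qquad\|\nabla^j\Theta^r_t\|_2\le2\Xi_j(r).\tag{13}$$

The mapping is accurate for polynomially long times. For every $\beta<\beta_*$,

$$\sup_{|t|\le p^\beta}\mathbb E\,\big\|e^{-itH}e^{iqx}-e^{-itq^2/2p}e^{iqx}\psi_t\big\|^2\to0.\tag{14}$$

*Proof:* Take $r=p^{1/(d+\bar\sigma)}$. By (13) we may replace $\psi_t$ by $\psi^r_t$. Call the resulting trial function $\varphi_t$. Let $P$ project on energies $E_j\le Mp$, and put $\chi_t=e^{-itH}Pe^{iqx}$. The mean energy of $e^{iqx}$ is at most $Cp$, so (6) gives $\|(1-P)e^{iqx}\|^2\le C/M$. Because $|\varphi_t|=1$,

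$$\Big|\frac d{dt}\langle\chi_t,\varphi_t\rangle\Big|\le\frac{\|\nabla^2\psi^r_t\|}{2p}+|\eta|\int W^r|\chi_t|\,dx .$$

For $|t|\le p$ we have $\|\nabla^j\Theta^r_t\|_\infty\le\sum_g|V^r_g||g|^j\min(p,2/|\omega\cdot g|)$. This sum has mean at most $Cr^{j+\sigma-1}\ln p$. Outside an event of probability $o(1)$, the first term is therefore at most $p^{-1}r^{2\bar\sigma}\ln^4p=p^{-\beta_*}\ln^4p$.

For the second term, sum over all $q$ with the same quasimomentum:

$$\sum_q|\chi_t(x)|^2=\sum_{E_j\le Mp}|\phi_j(x)|^2\le Ce^Mp^d.$$

Hence $\mathbb E|\chi_t(x)|^2\le Ce^M$, and the second term has mean at most $C_Mr^{-\alpha}\le C_Mp^{-\beta_*}$. Integrate in $t$, let $p\to\infty$, and then let $M\to\infty$. The overlap of the two unit vectors tends to one in mean. *QED*

Apply (14) with a slightly larger $\beta$. By (7), $\mathbb E|\Delta_\epsilon(\mu_q)-\Delta_\epsilon(\nu_\omega)|\to0$ uniformly in $\epsilon\ge p^{-\beta}$. For $\epsilon\ge p$ we have $S_\epsilon(\mu_q)=O(1)$, because $\int|E|\,d\mu_q\le Cp$. For $\epsilon\ge1$ we have $S_\epsilon(\nu_\omega)=O(1)$, by the tail bound. Summing over scales,

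$$\mathbb ES_{p^{-\beta}}(\mu_q)=\sum_{i\ge0:\ \epsilon=2^ip^{-\beta}\le1}\mathbb E\Delta_\epsilon(\nu_\omega)+o(\ln p).\tag{15}$$

So $D_\pm$ are limits of averages of $\mathbb E\Delta_\epsilon(\nu_\omega)/\ln2$ over dyadic scales.

This already gives $D_\pm=0$ for $\sigma<1$. In that case $\sum_{g\ne0}\mathbb E\min(1,V_g^2/(\omega\cdot g)^2)\le C\sum|g|^{-\alpha-1}<\infty$. Hence

$$u=\eta\sum_{g\ne0}\frac{V_ge^{igx}}{i\,\omega\cdot g}\tag{16}$$

is in $L^2$ for almost every $\omega$, and $\eta\Theta_t=u(x)-u(x-t\omega)+\eta V_0t$. Up to a shift, $\nu_\omega$ is then the spectral measure of $\omega\cdot\hat g$ in the state $e^{iu}$, so it is pure point. Approximating it by finitely many atoms in (7) gives $\Delta_\epsilon\to0$, and bounded convergence applies.

We now return to the exact states.

*Proof of (2):* The lower bound holds because merging levels lowers the entropy.

For the upper bound put $\epsilon=p^{-\beta}$ and fix $k$. Draw $q\in k+L'$ uniformly from the shell, then draw $j$ with probability $w_{jq}$, and then blur $E_j$ uniformly over a length $\epsilon$. Blurring cannot increase the information about $q$. If $\bar\mu$ is the average of the $\mu_q$, this says

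$$\operatorname{Ent}(j|q)\le\operatorname{Ent}(j)-S_\epsilon(\bar\mu)+\operatorname{avg}_qS_\epsilon(\mu_q).$$

The Gibbs inequality at temperature $p$ and (6) give $\operatorname{Ent}(j)\le d\ln p+C$. It remains to show that $\mathbb ES_\epsilon(\bar\mu)\ge(1+\beta-o(1))\ln p$.

Write $q=k+g$, with $k$ in the Brillouin zone. Changing the velocity from $\omega$ to $g/p$ changes $\psi_t^r$ by at most $C|t|\,\Xi_1(r)/p$, by Duhamel's formula. This is negligible in (14). So the blurred density of $\mu_q$ is close in $L^1$, in mean, to $F_g(E-q^2/2p)$. Here $F_g$ is the blurred density of $\nu_{g/p}$, cut off at $|E|=\ln p$. It does not depend on $k$.

Let $\tilde f$ be the average of these approximate densities, and expand $\int\tilde f^2$ over pairs $g,g'$. A diagonal overlap is at most $1/\epsilon\le p$. For $g\ne g'$ the relative shift is $k\cdot(g-g')/p$ plus a constant, so the mean overlap is at most $Cp/|g-g'|$. The overlap vanishes unless $\big||g|-|g'|\big|\le C\ln p$. At most $Cs^n\ln p$ such $g'$ lie within distance $s$ of $g$. Therefore

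$$\mathbb E\int\tilde f^2\,dE\le Cp^{-1}\ln^2p.$$

Let $\bar f$ be the blurred density of $\bar\mu$, and put $y=p^{-1}\ln^3p$. Then

$$\int_{\bar f>y}\bar f\le\frac2y\int\tilde f^2+2\|\bar f-\tilde f\|_1,$$

which tends to zero in mean. Since $\epsilon\bar f\le1$, we get $\mathbb ES_\epsilon(\bar\mu)\ge(1-o(1))\ln(1/\epsilon y)$, as required. *QED*

## VI. Delocalization argument: close collisions

Let $\sigma\ge1$, and let $Q_\rho$ project on $|g|>\rho$. We first show that the wave packet keeps spreading. There is $c_0>0$ such that, for all large $|t|$,

$$\mathbb E\|Q_\rho\psi_t\|^2\ge c_0\qquad\text{if}\qquad\rho\le c_0|\eta|\,|t|^{\sigma/n}.\tag{17}$$

For $\sigma>1$ the constant $c_0$ does not depend on $\eta$.

*Proof:* By symmetry take $t>0$, and put $r=Mt^{1/n}$. The probability that a nonzero $a\in L$ lies within $2/r$ of the segment $[-t,t]\omega$ is at most $\sum_{0<|a|\le3t}C(r|a|)^{-n}\le CM^{-n}$. Fix large $M$ and $Y$. With probability at least $\frac12$ there is no such $a$, and $\Xi_j(r)\le Yr^{j+\sigma-1}$ for $1\le j\le d$.

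On this event the tube

$$x=s\omega+z,\qquad1\le s\le t-1,\quad z\perp\omega,\quad|z|\le1/r,$$

does not overlap itself in the unit cell, and its volume is of order one. A trajectory ending in it meets only one core. So there $\Theta_t=\Theta_t^r+\Psi(|z|)$, where $\Psi$ is the line integral through that core. Differentiating this integral gives $cb^{-\sigma}\le-\Psi'(b)\le Cb^{-\sigma}$ for $b\le1/(4r)$.

On each cross-section, Sobolev's inequality gives

$$\sup_z|\nabla\Theta_t^r|^2\le C\sum_{j=1}^dr^{2-2j}\operatorname{avg}_z|\nabla^j\Theta^r_t|^2 .$$

By (13), the average of the right side over $s$ is at most $Cr^{2\sigma}$. So $|\nabla\Theta^r_t|\le Cr^\sigma$ on at least half of the cross-sections.

Fix a unit vector $\mathbf e\perp\omega$, and put $b_0=\theta/r$ with a small constant $\theta$. On those cross-sections the core dominates in the ball $|z-2b_0\mathbf e|\le b_0$, so that $c_1r^\sigma\le-\partial_{\mathbf e}\Theta_t\le C_1r^\sigma$.

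Shift by $y=\theta'\mathbf e/(|\eta|r^\sigma)$, where the constant $\theta'\le1/C_1$ is such that $|y|\le b_0/2$. For $\sigma>1$ the last condition is automatic at large $t$. On the concentric ball of half the radius, the phase of $\psi_t$ changes by an amount between $c_1\theta'$ and $1$. These balls fill a volume of order one, so

$$c\le\|\psi_t(\cdot+y)-\psi_t\|^2\le|y|^2\rho^2+4\|Q_\rho\psi_t\|^2 .$$

This gives (17). *QED*

Spreading forces the entropy to grow. In (8) take $Q=Q_\rho$ with $\rho=|\eta|\epsilon^{-\sigma/n}$, and let $K=2^\ell$ be a large constant. For small $\epsilon$, (17) applies outside a set of times of $k_{\epsilon/K}$-mass $O(1/K)$. Hence $\mathbb Em_{\epsilon/K}\ge c_0/2$.

On the other hand, $k_{K\epsilon}$ has mass $1-O(K^{-1/2})$ on $|t|\le K^{-1/2}/\epsilon$. For these times, (13) with $r^n=K^{-1/4}/\epsilon$ gives

$$\|Q_\rho\psi_t\|\le CK^{-1/8}+2K^{-\sigma/(4n)}\,\Xi_1(r)/r^\sigma .$$

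By (11), $\mathbb Em_{K\epsilon}\le c_0/4$ if $K$ is large. Now (8) and Cauchy–Schwarz yield

$$\sum_{i=-\ell}^{\ell-1}\mathbb E\Delta_{2^i\epsilon}(\nu_\omega)\ge\frac{c_0^2}{64\ell}$$

for all small $\epsilon$. With (15) and (2), this proves (B) and the lower bounds in (A).

## VII. Absence of ergodicity: returns along crystal axes

Let $\sigma=1$. For every $\eta$ there is $c>0$ such that

$$\mathbb E\Delta_\epsilon(\nu_\omega)\le\ln2-c\qquad\text{for all small }\epsilon.\tag{18}$$

By (15) and (2), this completes the proof of (A).

*Proof:* Put $T=1/\epsilon$ and $r=T^{1/n}$. By Minkowski's theorem, for each unit vector $\mathbf e_0$ there is a nonzero $a\in L$ with $0\le a\cdot\mathbf e_0\le T$ that lies within $C/r$ of the line $\mathbb R\mathbf e_0$. Write $\mathbf e_a=a/|a|$. For suitable constants, at least half of all directions $\mathbf e_0$ have three properties:

1. $\theta T\le|a|\le2T$, and hence $|\mathbf e_0-\mathbf e_a|\le C_2/(rT)$.
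2. No nonzero $g$ with $|g|\le\theta'r$ has $|\mathbf e_0\cdot g|\le C_2/T$. Here $\theta'\le1$.
3. At velocity $\mathbf e_0$, we have $\Xi_j(r)\le Yr^j$ for $j=1,2$.

Indeed, the first fails with probability at most $\sum_{0<|a|<\theta T}C(r|a|)^{-n}\le C\theta$. The other two follow from (10) and (11).

By properties 1 and 2, every nonzero $g\perp a$ is longer than $\theta'r$. If $g\cdot a\ne0$, then $|\mathbf e_a\cdot g|\ge\pi/T$, so $|\mathbf e_0\cdot g|\le(1+C|g|/r)\,|\mathbf e_a\cdot g|$. Using property 3 for the second sum, we get

$$\sum_{0\ne g\perp a}|V_g^r|\le\frac CT,\qquad\sum_{g\cdot a\ne0}\frac{|V^r_g|^2g^2}{(\mathbf e_a\cdot g)^2}\le Cr^2.\tag{19}$$

Now take $\omega=s\mathbf e$, where $1\le s\le2$ and $\mathbf e$ is a unit vector with $|\mathbf e-\mathbf e_a|\le\vartheta/(rT)$. Take $t=|a|/s$. The function $s\Theta_t$ does not depend on $s$. Apart from a constant it has three parts:

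- The cores $W^r$ contribute a nonnegative function with mean at most $C$.
- The nonzero modes $g\perp a$ of $V^r$ contribute a bounded function, by (19).
- The other modes have coefficients at most $2|a||V^r_g||g||\mathbf e-\mathbf e_a|/|\mathbf e_a\cdot g|$, because $g\cdot a\in2\pi\mathbb Z$.

Hence

$$s\Theta_t=\text{const}+G+h,\qquad G\ge0,\quad\int G\le C,\quad\|h\|_2\le C\vartheta,$$

with $C$ independent of $\vartheta$.

The probability laws on $[0,\infty)$ with mean at most $C$ form a weakly compact set. The characteristic function of such a law is analytic in a half-plane and continuous up to its boundary, so it cannot vanish on an interval. By compactness,

$$\int_1^2\Big|\int e^{-i\eta G/s}dx\Big|\,ds\ge c_2>0.$$

Fix $\vartheta$ so small that $C|\eta|\vartheta\le c_2/2$. Then $\int_1^2|\langle1,\psi_{|a|/s}\rangle|\,ds\ge c_2/2$.

The caps of radius $C_2/(rT)$ about the axes $\mathbf e_a$ cover half of the sphere. By Vitali's covering lemma, the caps of radius $\vartheta/(rT)$ cover a fixed positive fraction of it. Since $\theta/2\le\epsilon t\le2$, inequality (9) gives (18). *QED*

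## VIII. Scaling at weak coupling: ladders of resonances

Here we prove (D). Take $\sigma=1$ and, by symmetry, $\eta>0$. Drop the constant $V_0$. In this section constants do not depend on $\eta$, and $\epsilon\to0$ before $\eta\to0$. Put

$$N=\eta^{-1/(10d)},\qquad r^n=\eta^{3/2}/\epsilon,\qquad\rho^n=N\eta/\epsilon,\qquad R=N\rho .$$

Call a primitive vector $b\in L'$, taken up to sign, *resonant* if $|b|\le2R$ and $|\omega\cdot b|\le2\epsilon$. By (10), the mean number of resonant vectors is at most $C\epsilon R^n=C\eta^{9/10}$. By (12), the mean number of pairs of distinct ones is at most $C\eta^{9/5}$.

Suppose we keep only finitely many modes of $V$, and possibly one line $\mathbb Zb$. The spectral measure is then that of $\omega\cdot\hat g$ in the state $e^{iu}$, with (16) restricted to those modes. Write $F_s$ for this state when the modes are $|g|\le s$, and $F^b$ when they are the line. Let $\nu^b$ be the spectral measure of $F^b$.

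Summing (10) over dyadic shells gives $\mathbb E\sum_{|g|>s}V_g^2\min(t^2,4/(\omega\cdot g)^2)\le C|t|s^{-n}$. So, by (7), deleting the modes $|g|>s$ costs

$$\mathbb E\delta^2\le\int k_\epsilon\min(C,C\eta^2|t|s^{-n})\,dt\le Cx\ln\frac1x,\qquad x=\frac{\eta^2}{\epsilon s^n}\le\frac12.\tag{20}$$

Likewise $\|Q_{s'}F_s\|^2\le\min(1,\|\nabla u\|^2/s'^2)$, and the same summation gives

$$\mathbb E\|Q_{s'}F_s\|^2\le C\eta\,s/s'.\tag{21}$$

By (12), both estimates remain true when $\mathbb E$ is replaced by the weighted average $\mathbb E^*=\eta^{-9/10}\,\mathbb E\sum_{b\text{ resonant}}$, provided they involve only modes not parallel to $b$.

**No resonance.** Delete the modes $|g|>\rho$, and project $F_\rho$ on $|g|\le R$. By (20) and (21), this costs $\mathbb E\delta^2\le C(\eta/N)\ln(1/\eta)$. If no vector is resonant, the remaining atoms are more than $2\epsilon$ apart, so $\Delta'_\epsilon=0$. The last bound in (7), with small $\theta$, shows that this case contributes $o(\eta)$ to $\mathbb E\Delta_\epsilon$.

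**A resonance $b$.** Resonances with $|b|\le2r$ have mean number $O(\eta^{3/2})$ and can be ignored. For $|b|>2r$, keep the line $\mathbb Zb$ and the modes $|g|\le r$. By (20), this costs $\mathbb E^*\delta^2\le C\eta^{1/2}\ln(1/\eta)$. The state is now $F^bF_r$.

Project $F_r$ on $|g|\le r$. The mean squared error is $O(\eta)$, by (21). Next project $F^b$ on $|\omega\cdot g|\le\epsilon/\eta$. The second moment of $\nu^b$ is $\eta^2\sum_{l\neq0}V_{lb}^2\le C\epsilon^2/\eta$, so this squared error is also $O(\eta)$. The vectors $lb+g$ with $|g|\le r$ are distinct, so these errors carry over to the product.

Outside a set of $\mathbb E^*$-mass $O(\eta^{1/2})$, every $g$ with $0<|g|\le2r$ has $|\omega\cdot g|>4\epsilon/\eta$. The spectral measure of the projected product then consists of weighted copies of the truncated $\nu^b$, more than $2\epsilon$ apart. Additivity of $\Delta_\epsilon$ and (7) give

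$$\mathbb E\sum_{b}|\Delta_\epsilon(\nu_\omega)-\Delta_\epsilon(\nu^b)|\le C\eta^{9/10+1/4}\ln(1/\eta)=o(\eta).$$

Since double resonances are negligible,

$$\mathbb E\Delta_\epsilon(\nu_\omega)=\mathbb E\sum_{b\text{ resonant},\,|b|>2r}\Delta_\epsilon(\nu^b)+o(\eta).\tag{22}$$

**The sum over ladders.** Put $\omega\cdot b=\epsilon y$ and $|b|^n=\eta z/\epsilon$. As $\epsilon\to0$, the phase of $F^b$ approaches $\xi\sum_l l^{-d}\sin(l\,b\cdot x)$ with $\xi=2A/(zy)$. By (7), $\Delta_\epsilon(\nu^b)\to\Delta_{1/|y|}(\pi_{|\xi|})$, uniformly for $y$ away from zero.

The density of $\omega\cdot b$ near zero is $|S^{d-2}|\,\mathbb E|\omega|^{-1}/(|S^{d-1}||b|)$. Primitive vectors up to sign have density $v/(2\zeta(d)(2\pi)^d)$. So the sum in (22) tends to

$$\frac{v\,|S^{d-2}|\,\bar\eta}{n\,\zeta(d)(2\pi)^d}\int_{2^n\eta^{1/2}}^{2^nN^d}dz\int_0^\infty dy\;\Delta_{1/y}\big(\pi_{2A/(zy)}\big).$$

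We have used that the integrand vanishes for $y>2$. As $\eta\to0$, the range of $z$ increases to $(0,\infty)$. Substitute $dz=2A\,d\xi/(\xi^2y)$. The integral over $y$ telescopes:

$$\int_0^\infty\big(S_{1/y}-S_{2/y}\big)(\pi_\xi)\,\frac{dy}y=\Sigma(\xi)\ln2 .$$

The law $\pi_\xi$ has second moment $O(\xi^2)$, so $\Sigma(\xi)\le C\min(\xi^{3/2},\xi^{1/2})$ and the integral over $\xi$ converges. Finally, $vA|S^{d-2}|=2^d\pi^{n}$. Hence $\mathbb E\Delta_\epsilon/\ln2=\gamma_d\bar\eta+o(\eta)$, and (15) gives (D). *QED*

## IX. Transport: localization in the plane

Let $d=2$ and $\sigma<1$. Put $\mathcal T(q,q')=\sum_jw_{jq}w_{jq'}$. For simple spectrum this is the transition probability averaged over infinite time.

The entropy bound in (C) follows from (3). Let $\varpi(g)\propto(1+|g|)^{-3}$ be a probability distribution on $L'$. Then $\sum_g\varpi(g)w_{j,q+g}$ is a probability distribution in $j$. The Gibbs and Jensen inequalities give

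$$\mathcal S\le\mathbb E\sum_g\mathcal T(q,q+g)\ln\frac1{\varpi(g)},$$

which is bounded by (3).

To prove (3) it suffices to treat $R<|g|\le2R$ for large $R$. Applying (6) with $2\eta$ gives $-\nabla^2/4p\le H+Cp$, and therefore

$$\sum_{|g|>R}\mathcal T(q,q+g)\le Cp^2/R^2.\tag{23}$$

Put $\theta=1/40$ and $c=\theta(1-\sigma)/2$. By (23) we may assume $p\ge R^{1-\theta}$.

Let $\mathbb E'$ be the average over the disc $|q|\le2p+R$. Let $B,B'\subset L'$ be discs of radius $R/10$, centered at $0$ and at a point at distance between $0.9R$ and $2.1R$. We will show that

$$\mathbb E'\sum_{h\in B,\,h'\in B'}\mathcal T(q+h,q+h')\le CR^{2-c}.\tag{24}$$

A bounded number of discs $B'$ cover the annulus. So (24) bounds the mean weight of $R<|g|\le2R$ by $C(1+R/p)^2R^{-c}$. This is enough if $R\le p$. If $R>p$, take its geometric mean with (23).

**An almost conserved cutoff.** Write $H=K(\hat g)+\eta V$, with $K(h)=\omega\cdot h+h^2/2p$. Let $\chi$ be a smooth cutoff on the scale $R$, equal to one on $B$ and supported within $R/5$ of its center. Let $\tilde B$ be the concentric disc of radius $R/4$. There is an operator $X=\chi(\hat g)+Y$, with matrix supported in $\tilde B\times\tilde B$, such that

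$$\|Y\|\le CR^{-1+7\theta},\qquad\mathbb E'\|[H,X]\|_{\rm tr}\le CR^{1-2c}.\tag{25}$$

*Proof:* Take a smooth dyadic decomposition $V=\sum_{s=1,2,4,\dots}V_{(s)}$ in frequency, with $|g|\le2s$ in $V_{(s)}$. By (5), $\|V_{(s)}\|_1\le Cs^{\sigma-2}$ and $\|\nabla V_{(s)}\|_1\le Cs^{\sigma-1}$. For $f$ supported in a disc of radius $R$, put $\|f\|_*=\max_{m\le4}R^m\|\nabla^mf\|_\infty$. We claim that

$$\|[V_{(s)},f(\hat g)]\|_{\rm tr}\le C\|f\|_*\,R\,s^{\sigma-1}.\tag{26}$$

If $\Pi,\Pi'$ project on finite sets of plane waves, factoring a function $F$ into two square roots gives $\|\Pi F\Pi'\|_{\rm tr}\le(\operatorname{rank}\Pi\,\operatorname{rank}\Pi')^{1/2}\|F\|_1$. For $s\ge R$, apply this to both terms of the commutator, with ranks $Cs^2$ and $CR^2$. For $s<R$, write $f(\hat g)=\int\check f(y)e^{iy\hat g}dy$, where $\int|y||\check f|\,dy\le C\|f\|_*/R$. Then apply it to $F=V_{(s)}-V_{(s)}(\cdot+y)$, with both ranks $CR^2$. This proves (26).

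Let $\sum_gv_ge^{igx}$ be the sum of the $V_{(s)}$ with $s\le R^\theta$, and let $V_>$ be the rest. Put $\chi_g(h)=\chi(h+g)-\chi(h)$, and define $K_g$ in the same way. With $\tau=R^{-4\theta}$, set

$$Y=\eta\sum_{g\ne0}v_ge^{igx}y_g(\hat g),\qquad y_g=\frac{\chi_g}{K_g+i\tau}.$$

There are $O(R^{2\theta})$ terms, and $\|\chi_g\|_*\le CR^{\theta-1}$. This gives the bound on $\|Y\|$. Since $V$ commutes with $e^{igx}$,

$$[H,X]=\eta[V_>,\chi(\hat g)]-i\tau Y+\eta^2\sum_gv_ge^{igx}[V,y_g(\hat g)].$$

By (26), the first term has trace norm at most $CR^{1-\theta(1-\sigma)}$. For fixed $h$, the variable $K_g(h)$ has bounded density, so $\mathbb E'|K_g(h)+i\tau|^{-1}\le C\ln R$. The second term thus has mean trace norm at most $CR^{1-\theta}\ln R$. Finally, $R|\nabla K_g|/\tau\le CR^{6\theta}$, so $\|y_g\|_*\le CR^{-1+29\theta}$. By (26), the third term has trace norm at most $CR^{31\theta}$. *QED*

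*Proof of (24):* Let $\tilde H$ be the compression of $H$ to $\tilde B$, with eigenvalues $\mathcal E_i$ in increasing order. Let $X_{ji}$ be the matrix element of $X$ between $\phi_j$ and the $i$-th eigenvector of $\tilde H$. We have $HX-X\tilde H=[H,X]1_{\tilde B}$. Thus $e^{itH}Xe^{-it\tilde H}-X$ has trace norm at most $|t|\,\|[H,X]\|_{\rm tr}$ and operator norm at most $C$. Averaging its squared Hilbert–Schmidt norm over $0\le t\le2/\epsilon$ gives

$$\sum_{|E_j-\mathcal E_i|>\epsilon}|X_{ji}|^2\le C\|[H,X]\|_{\rm tr}/\epsilon.\tag{27}$$

Make the same construction for $B'$, and mark its objects by primes.

Now move $\omega$ in the direction from the center of $B$ to that of $B'$. By the min–max principle, each difference $\mathcal E'_l-\mathcal E_i$ grows at a rate of at least $0.4R$. So $|\mathcal E'_l-\mathcal E_i|\le2\epsilon$ has probability at most $C\epsilon/R$. The number $\mathcal N$ of such pairs therefore has mean at most $C\epsilon R^3$.

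Let $P$ project on the Bloch states whose energies lie within $\epsilon$ of some $\mathcal E'_l$. The sum in (24) equals

$$\sum_j\|1_B\phi_j\|^2\|1_{B'}\phi_j\|^2\le\|P1_B\|_{HS}^2+\|(1-P)1_{B'}\|_{HS}^2 .$$

Insert $1_B=(X-Y)1_B$, and similarly for $B'$. If $\mathcal E_i$ belongs to none of the $\mathcal N$ pairs, it is more than $\epsilon$ away from every energy selected by $P$. By (27), the right side is at most

$$C\Big(\epsilon^{-1}\big(\|[H,X]\|_{\rm tr}+\|[H,X']\|_{\rm tr}\big)+\mathcal N+R^{14\theta}\Big).$$

With $\epsilon=R^{-1-c}$, its mean is at most $CR^{2-c}$. *QED*

This completes the proof of the theorem.

## X. General picture

In the plane, the boundary between bounded and growing entropy is the entire line $\sigma=1$. No finite coupling moves it. In every dimension, Coulomb scatterers produce weak chaos at all couplings, including those beyond the reach of a resonance expansion.

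For charged particles in a three-dimensional crystal, $\bar\eta$ is the mean of $Ze^2/\hbar v$ over the velocities, and $\beta_*=\frac12$. The series in $\pi_\xi$ sums to $\theta(\pi-\theta)(2\pi-\theta)/12$, the integral of the parabolic potential between crystal planes. Up to $o(\eta)$, all limit points of $\mathcal S/\ln p$ lie between $\gamma_3\bar\eta/2$ and $3/2+\gamma_3\bar\eta/2$, whereas the ergodic value is $2$. The coefficient $\gamma_d$ depends neither on the lattice nor on the screening.

The linear law agrees in form with [1], but the mechanism differs. In the range of scales considered, a resonance between $q$ and $q+b$ brings in the whole ladder $q+lb$. Multiple resonances thus enter at first order in the coupling, an effect lost when the energies are taken to be independent.

Three questions are not settled here:

- For $\sigma<1$ and $d\ge3$ we proved $D_\pm=0$, but not localization of the exact states.
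- Formula (4) concerns resolutions coarser than $p^{-\beta_*}$. For the exact states it gives the bounds (2), and we have not shown that $\mathcal S/\ln p$ is itself $O(\eta)$. At finer resolution one expects recoil to detune the ladders, so that the pair resonances of [1] take over.
- For $\sigma>1$ we proved power-law delocalization, but not full ergodicity.
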